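\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=1.1in, right=1.1in, top=1in, bottom=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\ve{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Non-cyclotomic factors]{Non-cyclotomic Factors of Necklace Polynomials and Shifted Cyclotomic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde described the cyclotomic factors of the necklace polynomials $M_d(x)$ and, apart from one family of cases, of the shifted cyclotomic polynomials $\Phi_d(x)-1$. We settle the remaining cases, show that all cyclotomic factors are simple, and study the factor that is left over. For $\Phi_d(x)-1$ we prove that it is $1$ or irreducible for every $d$. For $M_d(x)$ we prove the same whenever the radical of $d$ exceeds an absolute constant.
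\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi_d(x)$ be the $d$th cyclotomic polynomial and let
\[
    M_d(x) := \frac1d\sum_{e\mid d}\mu(e)x^{d/e}
\]
be the \emph{$d$th necklace polynomial}. Both $M_d(x)$ and $\Phi_d(x)-1$ vanish at many roots of unity. For instance,
\begin{align}
    10M_{10}(x) &= (x^3+x^2-1)\cdot\Phi_6\cdot\Phi_4\cdot\Phi_2\cdot\Phi_1\cdot x,\nonumber\\
    \Phi_{15}(x)-1 &= (x^3-x^2+1)\cdot\Phi_4\cdot\Phi_2\cdot\Phi_1\cdot x.\label{eqn 15}
\end{align}
Write $\zeta_m:=\exp(2\pi i/m)$. The main theorem of Hyde \cite{Hyde} decides when $M_d(\zeta_m)=0$ and when $\Phi_d(\zeta_m)=1$ in terms of coverings of sets of Dirichlet characters by hyperplanes. Both questions reduce to squarefree $d$, and for the second Hyde assumes that $m\nmid d$.

That theorem says nothing about the remaining factors. In each example above a single irreducible polynomial remains, and the same happens in Hyde's computations for $d=105$, $165$, $231$ and $741$. The aim of this paper is to prove this pattern, and so to extend the list of cyclotomic factors to a factorization into irreducibles.

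\subsection{Results}

Call a complex number \emph{non-torsion} if it is neither zero nor a root of unity. The \emph{non-cyclotomic part} of a polynomial is the monic polynomial formed from its non-torsion roots, counted with multiplicity. Let $Q_d(x)$ and $N_d(x)$ be the non-cyclotomic parts of $\Phi_d(x)-1$ and $M_d(x)$. Irreducibility is over $\QQ$ unless stated otherwise.

\begin{thm}
\label{thm main}
Let $d>1$ and let $n$ be the product of the distinct primes dividing $d$. Then
\begin{equation}
\label{eqn main}
    \Phi_d(x)-1 = x^{d/n}\,Q_d(x)\prod_{m:\,\Phi_d(\zeta_m)=1}\Phi_m(x),\qquad
    dM_d(x) = x^{d/n}\,N_d(x)\prod_{m:\,M_d(\zeta_m)=0}\Phi_m(x).
\end{equation}
\begin{enumerate}
    \item If $d$ has at most one odd prime factor, then $Q_d(x)=1$. For every other $d$, the polynomial $Q_d(x)$ is irreducible.
    \item If $n$ is prime, then $N_d(x)=1$. There is an effectively computable absolute constant $n_0$ such that $N_d(x)$ is irreducible whenever $n$ is composite and $n>n_0$.
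\end{enumerate}
\end{thm}

\begin{remark}
Part (1) has no exceptions. Part (2) omits finitely many radicals $n$, hence at most $(\log X)^{O(1)}$ integers $d\leq X$. We expect it to hold for every composite $n$, but we do not prove this, and our $n_0$ is far too large for the omitted cases to be checked by computer. In those cases Lemma \ref{lem degree} shows that $N_d(x)$ has fewer than $8\omega(d)$ irreducible factors, where $\omega(d)$ is the number of primes dividing $d$.
\end{remark}

Our second result removes the hypothesis $m\nmid d$ from Hyde's criterion, so that both products in \eqref{eqn main} are known for every $d$. Let $\widehat\cU_m$ be the character group of $\cU_m:=(\ZZ/(m))^\times$. As in \cite{Hyde}, $\chi(q)$ denotes the value at $q$ of the primitive character inducing $\chi$, and
\[
    \cH_q:=\{\chi\in\widehat\cU_m:\chi(q)=1\},\qquad \cH_3^a:=\{\chi\in\widehat\cU_m:\chi(3)=-1\}.
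\]

\begin{thm}
\label{thm divides}
Let $d=mk$ be squarefree with $m>1$. Then $\Phi_d(\zeta_m)=1$ if and only if $k$ is composite and the following conditions hold:
\begin{enumerate}
    \item $\cH_{-1}$ is contained in $\bigcup_{p\mid k}\cH_p$ if $3\nmid m$, and in $\bigcup_{p\mid k}\cH_p\cup\cH_3^a$ if $3\mid m$;
    \item $m$ divides $\varphi(d)$;
    \item $\sum_{a\mid d}\lfloor a/m\rfloor\equiv\varphi(d)/m \bmod 2$.
\end{enumerate}
\end{thm}

Conditions (1)--(3) are those that Hyde obtains when $m\nmid d$.

\begin{example}
Take $d=105$ and $m=3$. Here $k=35$, $\cH_7=\widehat\cU_3$, $\varphi(d)/m=16$ and $\sum_{a\mid 105}\lfloor a/3\rfloor=62$. Hence $\Phi_3(x)$ divides $\Phi_{105}(x)-1$.
\end{example}

The two parts of Theorem \ref{thm main} have different proofs. A factor $g$ of $\Phi_d(x)-1$ takes unit values at primitive $d$th roots of unity, so $g(x)/g(1/x)$ agrees with a signed monomial at those points. We combine this with the identity $\Phi_m(x^p)=\Phi_m(x)\Phi_{mp}(x)$ to build a nonzero determinant with too many zeros.

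For $M_d(x)$ there are two ranges. If $n$ has few prime factors for its size, a factorization lifts to two variables, where it can be excluded. If $n$ has many prime factors, we show that a factorization would force $|M_n|$ to be nearly constant on the unit circle, and then that it is not.

\subsection{Related work}

The values $\Phi_d(\zeta_m)$ were studied by Kurshan and Odlyzko \cite{KO} and by Bzd\k{e}ga, Herrera-Poyatos and Moree \cite{BHM}, and factors of $\Phi_d(x)-1$ by Caldwell \cite{Caldwell}. Kurshan and Odlyzko treat $\Phi_{pm}(\zeta_m)$ in detail, and Theorem \ref{thm divides} is a short character computation of the kind found in \cite{KO, Hyde}. Hyde's framework has since been extended to dynatomic polynomials \cite{DFH} and to rational necklace functions \cite{Minh}. These extensions construct factors; they do not address the irreducibility of what remains.

When $d$ has two prime factors $M_d(x)$ is a quadrinomial, and its factorization is governed by the work of Ljunggren \cite{Ljunggren} and Mills \cite{Mills}. Ljunggren's method was developed into general theorems on lacunary polynomials by Schinzel \cite{Schinzel}, by Filaseta, Ford and Konyagin \cite{FFK}, and by Sawin, Shusterman and Stoll \cite{SSS}. Section \ref{sec few} adapts their approach. It needs gaps that are exponentially large in the number of terms, so it does not apply when, say, $n$ is a product of consecutive small primes.

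Filaseta, Martirosyan and Swan \cite{FMS} recently proved irreducibility of the non-cyclotomic parts of $\Phi_a(x)+\Phi_b(x)$ and $\Phi_a(x)\Phi_b(x)+1$ for various families of pairs $(a,b)$. Their method uses the prime constant term of these polynomials. We know of no earlier proof of either part of Theorem \ref{thm main}, even for a set of $d$ of density one.

We rely on Dimitrov's proof \cite{Dimitrov} of the Schinzel--Zassenhaus conjecture. The idea of studying the integral power series obtained by dividing a polynomial by its reciprocal is taken from Smyth \cite{Smyth}. The use of the discriminant to prove equidistribution of conjugates is standard; see Bilu \cite{Bilu}.

\subsection{Organization}
Section \ref{sec cyclo} proves \eqref{eqn main} and Theorem \ref{thm divides}, and determines when $Q_d=1$ or $N_d=1$. The irreducibility of $N_d(x)$ is Theorem \ref{thm neck} in Section \ref{sec neck}, and that of $Q_d(x)$ is Theorem \ref{thm shift} in Section \ref{sec shift}. These two sections are independent of each other.

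\section{Cyclotomic factors}
\label{sec cyclo}

Put $S_n(x):=nM_n(x)$. If $n$ is the radical of $d$, then
\begin{equation}
\label{eqn radical}
    dM_d(x)=S_n(x^{d/n}),\qquad \Phi_d(x)=\Phi_n(x^{d/n}).
\end{equation}
Hence $N_d(x)=N_n(x^{d/n})$ and $Q_d(x)=Q_n(x^{d/n})$. For a Laurent polynomial $f$ in one or two variables, $\bar f$ denotes the result of inverting the variables.

\begin{prop}
The factorizations \eqref{eqn main} hold for every $d>1$.
\end{prop}

\begin{proof}
By \eqref{eqn radical} we may assume that $d=n$ is squarefree. Both polynomials then have a simple root at $0$, and we must show that no root of unity is a multiple root. If $|\zeta|=1$ and $\Phi_n(\zeta)=1$, then
\[
    \re\big(\zeta\Phi_n'(\zeta)\big)=\sum_{\Phi_n(\xi)=0}\re\frac{\zeta}{\zeta-\xi}=\frac{\varphi(n)}2\neq0.
\]

Suppose $S_n'$ vanishes at a root of unity. Then for some $\ve=\pm1$ and some $c\not\equiv2\bmod4$ it vanishes at $\ve\zeta_c^b$ for all $b\in\cU_c$. There is a primitive character $\chi$ modulo $c$, and $\sum_b\overline{\chi(b)}\zeta_c^{be}=\chi(e)G$ for all integers $e$, where the Gauss sum $G$ is nonzero. Summing the values of $xS_n'(x)$ against $\overline\chi$ gives
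\[
    0=\sum_{e\mid n}\mu(n/e)\,e\,\ve^e\chi(e)=\ve\prod_{p\mid n}\big(p\,\ve^{p-1}\chi(p)-1\big).
\]
No factor on the right vanishes, a contradiction.
\end{proof}

\begin{lemma}
\label{lem recip}
Let $d>1$ have radical $n$.
\begin{enumerate}
    \item If $\Phi_d(\alpha)=\Phi_d(1/\alpha)=1$, then $\alpha^{\varphi(d)}=1$.
    \item $Q_d=1$ if and only if $d$ has at most one odd prime factor.
    \item $N_d=1$ if and only if $n$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\Phi_d(x)=x^{\varphi(d)}\Phi_d(1/x)$.

(2) We have $\Phi_p(x)-1=x(x^{p-1}-1)/(x-1)$ for $p$ prime, and $\Phi_{2k}(x)=\Phi_k(-x)$ for odd $k>1$. So it remains to show that $Q_n\neq1$ for $n$ odd and composite. If $Q_n=1$, then by (1) and \eqref{eqn main} we have $x^{\varphi(n)}-1=(x\pm1)(\Phi_n(x)-1)/x$. Since $\Phi_n(1)=\Phi_n(-1)=1$, the right side has a double root, which is absurd.

(3) If $n$ is prime, then $S_n=x^n-x$. Conversely, if $N_n=1$, then $S_n/x$ is palindromic up to sign. Comparing the first and last gaps between its exponents gives $n-n/p=p-1$, where $p$ is the least prime factor of $n$. Hence $n=p$.
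\end{proof}

\begin{proof}[Proof of Theorem \ref{thm divides}]
If $k=1$ then $\Phi_d(\zeta_m)=0$, so let $k>1$. The function
\[
    t\longmapsto\exp(-\pi i\varphi(d)t)\,\Phi_d(\exp(2\pi it))
\]
is real, is positive at $0$, and changes sign exactly at the reduced fractions with denominator $d$. There are $\sum_{a\mid d}\mu(d/a)\lfloor a/m\rfloor$ of these in $(0,1/m]$, and $1/m$ is not one of them. Thus $\Phi_d(\zeta_m)$ is a positive real number if and only if (2) and (3) hold.

It remains to decide when $|\Phi_d(\zeta_m)|=1$. By Galois conjugation this is equivalent to $\log|\Phi_d(\zeta_m^b)|=0$ for all $b\in\cU_m$. Let $v(b):=\log|\Phi_m'(\zeta_m^b)|$. Letting $x\to\zeta_m^b$ in $\Phi_d(x)=\prod_{a\mid k}\Phi_m(x^a)^{\mu(k/a)}$ gives
\[
    \log|\Phi_d(\zeta_m^b)|=\Lambda(k)+\sum_{a\mid k}\mu(k/a)v(ab),
\]
where $\Lambda$ is the von Mangoldt function. The sum of this expression over $b$ is $\varphi(m)\Lambda(k)$, which vanishes exactly when $k$ is composite. Its sum against $\overline\chi$, for $\chi\neq1$, is
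\[
    \widehat v(\chi)\prod_{p\mid k}(\chi(p)-1),\qquad\text{where }\widehat v(\chi):=\sum_{b\in\cU_m}\overline{\chi(b)}v(b).
\]
If $\chi$ is odd, then $\widehat v(\chi)=0$. Let $\chi\neq1$ be even with conductor $c$, and put $\ell_\chi:=\sum_{b\in\cU_c}\overline{\chi(b)}\log|1-\zeta_c^b|$. This is a nonzero multiple of $L(1,\chi)\neq0$. For $1<r\mid m$, the distribution relations (see \cite[Ch.~8]{Washington}) give
\[
    \sum_{b\in\cU_m}\overline{\chi(b)}\log|1-\zeta_r^b|=
    \begin{cases}\ell_\chi\,\varphi(m/r)\prod_{p\mid r/c}(1-\overline{\chi(p)})&\text{if }c\mid r,\\ 0&\text{otherwise.}\end{cases}
\]
Since $v(b)=\log m+\sum_{1<r\mid m}\mu(r)\log|1-\zeta_r^b|$, we obtain
\[
    \widehat v(\chi)=\mu(c)\,\ell_\chi\prod_{p\mid m/c}\big(p-2+\overline{\chi(p)}\big).
\]
This vanishes if and only if $3\mid m$ and $\chi(3)=-1$. The trivial character lies in every $\cH_p$. Hence $|\Phi_d(\zeta_m)|=1$ if and only if $k$ is composite and (1) holds.
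\end{proof}

\section{Non-cyclotomic factors of \texorpdfstring{$M_d(x)$}{Md(x)}}
\label{sec neck}

Throughout this section $n$ is squarefree with $\omega\geq2$ prime factors, $\tau:=2^\omega$, $s\geq1$ is any integer, and $D:=ns$. The polynomial
\[
    S_n(x^s)=\sum_{e\mid n}\mu(e)x^{D/e}
\]
has $\tau$ terms, and its non-cyclotomic part is $N_n(x^s)\neq1$.

We use the following theorem of Dimitrov \cite[Thm.~1]{Dimitrov} (see also \cite{MS}): a non-torsion algebraic integer of degree $k$ has a conjugate of absolute value at least $2^{1/(4k)}$.

\begin{lemma}
\label{lem degree}
Every root $\alpha$ of $S_n(x^s)$ satisfies $|\alpha|\leq\tau^{2/D}$. Every irreducible factor of $N_n(x^s)$ has degree at least $D/(8\omega)$.
\end{lemma}

\begin{proof}
If $|\alpha|>1$, then $|\alpha|^D\leq\tau|\alpha|^{D/2}$. An irreducible factor of degree $k$ therefore satisfies $2^{1/(4k)}\leq2^{2\omega/D}$.
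\end{proof}

\subsection{Few prime factors}
\label{sec few}

The first lemma uses the integrality argument of Dujella and Gusi\'c \cite{DG}.

\begin{lemma}
\label{lem indec}
Let $V$ be monic of degree greater than $1$, with coefficients in $\{0,\pm1\}$ and a simple root at $0$. Then $V$ is not a composition of two complex polynomials of degree greater than $1$, and the multiplicities of its nonzero roots have greatest common divisor $1$.
\end{lemma}

\begin{proof}
Suppose $V=G\circ H$ with $\deg G=\ell>1$ and $\deg H=k>1$. We may take $G$ and $H$ monic with $H(0)=0$. Then $H$ divides $V$, so its coefficients are algebraic integers. Also $H\neq x^k$, since $V'(0)\neq0$. Write $H=x^k+cx^{k-j}+\cdots$ with $c\neq0$ and $0<j<k$. The coefficient of $x^{\ell k-j}$ in $V$ is $\ell c$. Thus $c=\pm1/\ell$, which is not an algebraic integer. The same comparison of second terms excludes $V/x=H^\ell$ with $\ell>1$.
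\end{proof}

Write $n=ab$ with $b>1$, and let $p$ be the least prime factor of $b$. Put
\[
    U:=S_a,\qquad V(x):=U(x^b)-S_n(x)=-\sum_{e\mid n,\ e\nmid a}\mu(e)x^{n/e}.
\]
Then $V$ has degree $n/p$ and satisfies the hypotheses of Lemma \ref{lem indec}. If $b$ is prime, then $a>1$ and $V=U$. Define
\[
    F(x,y):=\begin{cases}U(y)-V(x)&\text{if $b$ is composite,}\\ (U(y)-U(x))/(y-x)&\text{if $b$ is prime.}\end{cases}
\]

\begin{lemma}
\label{lem curve}
The polynomial $F(x^i,y^j)$ is irreducible over $\CC$ for all $i,j\geq1$.
\end{lemma}

\begin{proof}
We first treat $F$ itself, following Fried \cite{Fried1, Fried2}. Let $\Omega$ be the splitting field of $U(y)-t$ over $\CC(t)$ and let $\Gamma$ be its Galois group. The inertia group at $t=\infty$ is generated by an $a$-cycle.

Suppose $b$ is composite and set $t=V(x)$. The ramification index of $\CC(x)$ over $t=\infty$ is $n/p>a$, so $\CC(x)\not\subseteq\Omega$. By Lemma \ref{lem indec} and L\"uroth's theorem, no field lies strictly between $\CC(t)$ and $\CC(x)$. Hence $\Omega\cap\CC(x)=\CC(t)$, and $U(y)-t$ remains irreducible over $\CC(x)$.

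Suppose $b$ is prime. We must show that $\Gamma$ is doubly transitive. It is primitive by Lemma \ref{lem indec}. For composite $a$ we apply Schur's theorem \cite[\S25]{Wielandt} that a primitive group of composite degree $a$ containing an $a$-cycle is doubly transitive. For prime $a$, the polynomial $U=y^a-y$ has simple critical points with distinct critical values. Then $\Gamma$ contains a transposition, so it is the full symmetric group.

Now let $\mathbb K$ be the function field of the curve $F=0$. Suppose $x^ky^l$ is an $r$th power in $\mathbb K$ for a prime $r$. If $\xi\neq0$ is a root of $V$, then $(\xi,0)$ is a smooth point of the curve, because $U'(0)\neq0$. At this point $x$ is a unit and the order of $y$ is the multiplicity of $\xi$. Lemma \ref{lem indec} gives $r\mid l$. Then $r\mid k$ as well: by symmetry if $b$ is prime, and because $x$ is a local parameter at $(0,0)$ if $b$ is composite.

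By Kummer theory, $[\mathbb K(x^{1/q},y^{1/q}):\mathbb K]=q^2$ for every $q\geq1$. This says that $F(x^q,y^q)$ is irreducible. Taking $q=ij$ proves the lemma.
\end{proof}

\begin{prop}
\label{prop few}
If $\log n>2\tau^2$, then $N_n(x^s)$ is irreducible for every $s\geq1$.
\end{prop}

\begin{proof}
Let $p_1<\dots<p_\omega$ be the primes dividing $n$, let $a_i:=p_1\cdots p_i$ with $a_0:=1$, and let $B:=2\cdot4^\tau$. If $p_{i+1}\leq Ba_i$ for all $0\leq i<\omega$, then $Ba_{i+1}\leq(Ba_i)^2$, whence $\log n\leq\tau\log B\leq2\tau^2$. We may therefore choose $n=ab$ as above with
\[
    p>2a\cdot4^\tau.
\]

We claim that $S_n(\alpha)=S_n(1/\alpha)=0$ has no non-torsion solution. For such an $\alpha$, the point $(\alpha,\alpha^b)$ would be a common zero of $F$ and $F^*:=x^{\deg_xF}y^{\deg_yF}\bar F$. The polynomial $F^*$ contains a monomial absent from $F$, namely $x^{n/p-1}y^a$ if $b$ is composite and $x^{a-1}y^{a-1}$ if $b$ is prime. Since $F$ is irreducible and the partial degrees of $F^*$ do not exceed those of $F$, the two are coprime. Their resultant in $y$ is then a nonzero element of $\ZZ[x]$ which vanishes at $\alpha$ and has degree at most $2an/p<n/(8\omega)$. This contradicts Lemma \ref{lem degree} and proves the claim.

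Suppose $S_n(x^s)=gh$ in $\ZZ[x]$, where both $g$ and $h$ have non-torsion roots. Put $k:=g\bar h=\sum_jk_jx^j$. Then $k\bar k=S_n(x^s)S_n(x^{-s})$, and comparing constant terms gives $\sum k_j^2=\tau$. So $k$ has at most $\tau$ terms. By Dirichlet's simultaneous approximation theorem there is an integer $1\leq q\leq4^\tau$ such that, whenever $k_j\neq0$,
\[
    qj=r_j+bs\,q_j\qquad\text{with }q_j,r_j\in\ZZ\text{ and }|r_j|<bs/4.
\]
Define
\[
    K(x,y):=\sum_jk_jx^{r_j}y^{q_j},\qquad E(x,y):=U(y^q)-V(x^{qs}).
\]
The substitution $y=x^{bs}$ sends $K$ to $k(x^q)$ and $E$ to $S_n(x^{qs})$. Since $\deg_xE=qsn/p<bs/2$, every exponent of $x$ in $K\bar K$ or $E\bar E$ lies in $(-bs/2,bs/2)$. The substitution is injective on such monomials, so $K\bar K=E\bar E$.

By Lemma \ref{lem curve}, $F(x^{qs},y^q)$ is a prime of $\QQ[x^{\pm1},y^{\pm1}]$, and it divides $E$. Hence it divides $K$ or $\bar K$. Exchanging $g$ and $h$ if necessary, we may assume that it divides $K$. Setting $y=x^{bs}$ shows that $N_n(x^{qs})$ divides $g(x^q)h(x^{-q})$. By the claim it is coprime to $h(x^{-q})$. Thus $N_n(x^s)$ divides $g$, and $h$ has no non-torsion root, a contradiction.
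\end{proof}

\subsection{Many prime factors}

Let $\|\cdot\|_q$ be the $L^q$ norm for normalized Lebesgue measure on the unit circle. We have $\|S_n\|_1\leq\|S_n\|_2=\sqrt\tau$, and we need to know that this inequality is not too close to an equality.

\begin{lemma}
\label{lem flat}
We have $\displaystyle\|S_n\|_1\leq\Big(1-\frac1{800\,\omega^4}\Big)\sqrt\tau$.
\end{lemma}

\begin{proof}
Let $p$ now be the largest prime factor of $n$. For a function $\psi$ on the circle put
\[
    [p]\psi(x):=\psi(x^p),\qquad \cL\psi(x):=\frac1p\sum_{y^p=x}\psi(y).
\]
Then $[p]$ preserves $\|\cdot\|_1$, the operator $\cL$ does not increase it, and $\cL(\psi_1\cdot[p]\psi_2)=\psi_2\,\cL\psi_1$. Also $\cL x^j$ is $x^{j/p}$ if $p\mid j$ and $0$ otherwise. If $\psi$ is a Laurent polynomial whose exponents satisfy $0<|j|<p^\omega$, then $\cL^\omega\psi=0$. In that case $\psi=\sum_{i=0}^{\omega-1}(-\cL)^i(1+\cL)\psi$, so
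\begin{equation}
\label{eqn nilp}
    \|\psi\|_1\leq\omega\,\|(1+\cL)\psi\|_1.
\end{equation}

Let $B:=S_{n/p}$ and $A:=[p]B$, so that $S_n=A-B$. Put $\psi:=|B|^2-\tau/2$ and $\delta:=\big\||S_n|^2-\tau\big\|_1$. Since $2n/p<p^\omega$, inequality \eqref{eqn nilp} applies to both $\psi$ and $B^2$. From $\cL B=0$ we get $\cL(|S_n|^2-\tau)=(1+\cL)\psi$. Hence $\|\psi\|_1\leq\omega\delta$. Next,
\[
    |A|^2-|B|^2=[p]\psi-\psi,\qquad 2\re(A\bar B)=[p]\psi+\psi-(|S_n|^2-\tau).
\]
The identity $|A^2+B^2|^2=(|A|^2-|B|^2)^2+(2\re A\bar B)^2$ now gives $\|A^2+B^2\|_1\leq(4\omega+1)\delta\leq5\omega\delta$. As $\cL(A^2+B^2)=(1+\cL)B^2$, a second use of \eqref{eqn nilp} yields
\[
    \tau/2=\|B^2\|_1\leq5\omega^2\delta.
\]
On the other hand, by Cauchy--Schwarz,
\[
    \delta^2\leq\big\||S_n|-\sqrt\tau\big\|_2^2\,\big\||S_n|+\sqrt\tau\big\|_2^2\leq8\tau^2\big(1-\|S_n\|_1/\sqrt\tau\big).
\]
The last two displays prove the lemma.
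\end{proof}

\begin{prop}
\label{prop many}
There is an effectively computable $\omega_0$ such that $N_n(x^s)$ is irreducible whenever $\omega\geq\omega_0$, $\log n\leq2\tau^2$ and $s\leq8\omega$.
\end{prop}

\begin{proof}
We assume throughout that $\omega$ is large. All implied constants are absolute and computable.

Suppose $N_n(x^s)$ is reducible, and let $g$ be a monic irreducible factor of least degree. Write $f:=S_n(x^s)/x^s=gh$ and $\deg g=\lambda D$. By Lemma \ref{lem degree},
\[
    \frac1{8\omega}\leq\lambda\leq\frac12.
\]
Let $g^*:=x^{\deg g}\bar g$, and define $h^*$ and $f^*$ likewise. These have constant term $1$, so
\[
    u:=g/g^*=\sum_iu_ix^i,\qquad v:=h/h^*=\sum_jv_jx^j
\]
are power series with integer coefficients. Set
\[
    H:=2\log\tau,\qquad T:=\tau^{14},\qquad Y:=\tau^{21},\qquad r:=\exp(-T/D).
\]
Note that $D\geq\omega!\geq Y$ and $\log D\ll\tau^2$. The roots of $f$ satisfy $|\alpha|\leq\exp(H/D)$, so both series converge on the circle $|z|=r$. Below, $\int$ denotes the mean over that circle.

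Let $\kappa$ be the number of divisors $e\leq Y$ of $n$. If such a divisor has $j$ prime factors, then $j!\leq2^{21\omega}$, so $j\ll\omega/\log\omega$. Hence $\kappa=2^{o(\omega)}$, and we may assume $\kappa\leq\tau^{1/20}$. Define
\[
    L(x):=\sum_{e\mid n,\ e>Y}\mu(e)x^{D/e},\qquad W(z):=\big(|L(z)|^{1/2}+\kappa+1\big)^2\geq1.
\]
We will obtain incompatible bounds for $\int|u|^2\int|v|^2$.

\emph{Step 1: a lower bound from integrality.}
All nonconstant terms of $f^*$ have degree at least $D/2$, so $uv=f/f^*$ agrees with $f$ in degrees less than $D/2$. At least $\tau-\kappa$ exponents of $f$ are less than $D/Y$. Each of them equals $i+j$ for some $i,j$ with $|u_iv_j|\geq1$. By Parseval's identity,
\begin{equation}
\label{eqn lower}
    \int|u|^2\int|v|^2=\sum_{i,j}u_i^2v_j^2r^{2(i+j)}\geq(\tau-\kappa)\exp(-2T/Y)\geq\tau\big(1-O(\tau^{-1/5})\big).
\end{equation}

\emph{Step 2: the roots of $g$ have local density $\lambda$.}
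For a root $\alpha$ of $f$ and $|z|=r$, consider the Poisson kernel
\[
    P_\alpha(z):=\frac{1-|\alpha z|^2}{|1-\overline\alpha z|^2}=1+2\re\sum_{j\geq1}(\overline\alpha z)^j>0.
\]
Let $\rho_g:=D^{-1}\sum_{g(\alpha)=0}P_\alpha$, and define $\rho_h$ likewise, counting roots with multiplicity. The gap in $f^*$ gives
\begin{equation}
\label{eqn total}
    \rho_g+\rho_h=\frac1D\Big(\deg f-2\re\frac{z(f^*)'(z)}{f^*(z)}\Big)\leq1+O\big(\tau\exp(-T/2)\big).
\end{equation}

Let $c_j:=\sum_{g(\alpha)=0}\alpha^j\in\ZZ$ and $\sigma:=\exp(-(H+1)/D)$. Let $\beta,\beta'$ range over the numbers $\sigma\alpha$ with $g(\alpha)=0$. They satisfy $|\beta|\leq\exp(-1/D)$, so $1-|\beta|^2\geq1/D$ and $|1-\beta\overline{\beta'}|\geq|\beta-\beta'|$. The discriminant of $g$ is a nonzero integer. Therefore
\[
    \sum_{j\geq1}\frac{c_j^2\sigma^{2j}}j=-\sum_{\beta,\beta'}\log|1-\beta\overline{\beta'}|
    \leq D\log D-\sum_{\beta\neq\beta'}\log|\beta-\beta'|\leq D\log D+D(H+1)\ll D\tau^2.
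\]
Since $j(r/\sigma)^{2j}\leq j\exp(-jT/D)\leq D/T$, it follows that
\begin{equation}
\label{eqn variance}
    \int|\rho_g-\lambda|^2=\frac2{D^2}\sum_{j\geq1}c_j^2r^{2j}\ll\frac{\tau^2}T=\tau^{-12}.
\end{equation}

\emph{Step 3: comparing $u$ and $v$ with powers of $W$.}
The roots of $g$ are closed under complex conjugation, so
\[
    |u(z)|^2=\prod_{g(\alpha)=0}\Big|\frac{z-\alpha}{1-\overline\alpha z}\Big|^2
    =\prod_{g(\alpha)=0}\Big(1+\frac{(|\alpha|^2-1)(1-r^2)}{1-|\alpha|^2r^2}P_\alpha(z)\Big).
\]
Factors with $|\alpha|\leq1$ are at most $1$. For the other roots write $|\alpha|=\exp(t_\alpha/D)$ with $0<t_\alpha\leq H$. By concavity of $1-\exp(-t)$, the coefficient of $P_\alpha(z)$ is at most
\[
    \frac{2t_\alpha}D\exp(2H/D)\frac T{T-H}=\frac2D\big(t_\alpha+O(H^2/T)\big).
\]
Together with \eqref{eqn total}, this gives
\begin{equation}
\label{eqn logu}
    \log|u(z)|\leq\frac1D\sum_{g(\alpha)=0,\ |\alpha|>1}t_\alpha P_\alpha(z)+O(H^2/T).
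\end{equation}
The same holds for $v$ and $h$. Using $t_\alpha\leq H$ and \eqref{eqn total}, we get the crude bounds $|u|^2,|v|^2\ll\tau^4$.

Call a root of $f$ with $|\alpha|>1$ \emph{near} $z$ if $|\alpha-z|\leq Y/(2\tau D)$, and \emph{far} from $z$ otherwise. On the disc $|x|\leq\exp(H/D)$ we have $|L'(x)|\leq2\tau D/Y$. So a near root satisfies $|L(\alpha)|\leq|L(z)|+1$. The equation $S_n(\alpha^s)=0$ gives $|\alpha|^D\leq\kappa|\alpha|^{D/2}+|L(\alpha)|$, whence $|\alpha|^{D/2}\leq\kappa+|L(\alpha)|^{1/2}$. Thus
\[
    t_\alpha\leq\log W(z)\qquad\text{for $\alpha$ near $z$.}
\]
For a far root, the bound $|\alpha|-r\leq2T/D$ shows that the arguments of $\alpha$ and $z$ differ by at least $Y/(4\tau D)$. Since $1-r|\alpha|\leq T/D$, the usual tail estimate for the Poisson kernel shows that the set of $z$ from which a given $\alpha$ is far contributes $O(\tau T/Y)=O(\tau^{-6})$ to $\int P_\alpha$.

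From \eqref{eqn logu} and \eqref{eqn total} we now obtain
\[
    \log|u|\leq\lambda\log W+\cE,\qquad \log|v|\leq(1-\lambda)\log W+\cE,
\]
where, for a suitable absolute constant $C>0$,
\[
    \cE(z):=|\rho_g(z)-\lambda|\log W(z)+\frac HD\sum_{\alpha\text{ far from }z}P_\alpha(z)+\frac{CH^2}T.
\]
Since $\log W\ll H$, the tail estimate and \eqref{eqn variance} give $\int\cE\ll H\tau^{-6}\ll\tau^{-5}$. Moreover
\[
    W^{2\lambda}\geq|u|^2\exp(-2\cE)\geq|u|^2-2|u|^2\cE\geq|u|^2-O(\tau^4\cE),
\]
and similarly for $v$. Integrating, and recalling that $W\geq1$, we find
\begin{equation}
\label{eqn upper}
    \int|u|^2\int|v|^2\leq\big(1+O(\tau^{-1})\big)\int W^{2\lambda}\int W^{2-2\lambda}.
\end{equation}

\emph{Step 4: the contradiction.}
We have $\int|L|^2\leq\tau$. Integral means of $|L|$ increase with the radius, so $\int|L|\leq\|L\|_1\leq\|S_n\|_1+\kappa$. The function $W-|L|=2(\kappa+1)|L|^{1/2}+(\kappa+1)^2$ has $L^2$ norm $O(\tau^{3/10})$ on $|z|=r$. By Lemma \ref{lem flat},
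\[
    \int W\leq\sqrt\tau\Big(1-\frac1{800\,\omega^4}\Big)\big(1+O(\tau^{-1/5})\big),\qquad \int W^2\leq\tau\big(1+O(\tau^{-1/5})\big).
\]
As $2\lambda\leq1$, Jensen's inequality gives $\int W^{2\lambda}\leq(\int W)^{2\lambda}$ and $\int W^{2-2\lambda}\leq(\int W^2)^{1-\lambda}$. Combining these with \eqref{eqn lower} and \eqref{eqn upper}, we conclude that
\[
    1-O(2^{-\omega/5})\leq\Big(1-\frac1{800\,\omega^4}\Big)^{2\lambda}\leq1-\frac1{3200\,\omega^5}.
\]
This is false for large $\omega$.
\end{proof}

Together with Lemma \ref{lem recip}.3, the next theorem proves Theorem \ref{thm main}.2.

\begin{thm}
\label{thm neck}
If $n>n_0:=\exp(2\cdot4^{\omega_0})$ is squarefree and composite, then $N_n(x^s)$ is irreducible for every $s\geq1$.
\end{thm}

\begin{proof}
By Proposition \ref{prop few} we may assume $\log n\leq2\tau^2$, which forces $\omega\geq\omega_0$. Proposition \ref{prop many} then gives the result for $s\leq8\omega$, and in particular for $s=1$.

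Let $\alpha$ be a root of $N_n$ and suppose $N_n(x^s)$ is reducible for some $s$. Then $x^s-\alpha$ is reducible over $\QQ(\alpha)$. By Capelli's theorem (see \cite[\S2.1]{Schinzel}) there is $\beta\in\QQ(\alpha)$ such that $\alpha=-4\beta^4$, or $\alpha=\beta^\ell$ for a prime $\ell$. In the first case $N_n(x^4)$ is reducible. In the second, $N_n(x^\ell)$ has a proper factor of degree $\deg N_n\leq n$, and Lemma \ref{lem degree} gives $\ell\leq8\omega$. Both cases have already been excluded.
\end{proof}

\section{Non-cyclotomic factors of \texorpdfstring{$\Phi_d(x)-1$}{Phid(x) - 1}}
\label{sec shift}

The \emph{width} of a nonzero $f\in\CC(x)$ is $w(f):=\deg f-\ord_0f$, where $\deg f$ is the degree of the numerator minus that of the denominator. Width is additive under multiplication. A nonzero Laurent polynomial $f$ has at most $w(f)$ roots in $\CC^\times$. Divisibility in this section refers to $\QQ[x^{\pm1}]$.

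Suppose $g\in\ZZ[x]$ and $g(\zeta_d)$ is a unit in $\ZZ[\zeta_d]$. Then $g(\zeta_d)/\bar g(\zeta_d)$ is an algebraic integer all of whose conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity, so it equals $\ve\zeta_d^j$ for some $\ve=\pm1$ and $j\in\ZZ$. Thus
\begin{equation}
\label{eqn dagger}
    g^\dagger:=\ve x^j\bar g\qquad\text{satisfies}\qquad g^\dagger\equiv g\bmod\Phi_d.
\end{equation}
This applies to every factor $g$ of $\Phi_d(x)-1$ in $\ZZ[x]$.

\begin{lemma}
\label{lem rotate}
Let $d>1$, let $g$ be a factor of $\Phi_d(x)-1$ in $\ZZ[x]$, let $g^\dagger$ be as in \eqref{eqn dagger}, and let $\eta$ be a root of unity. Suppose there are more than $2w(g)$ points $z\in\CC^\times$ such that $g-g^\dagger$ vanishes at both $z$ and $\eta z$. Then the set of non-torsion roots of $g$ is stable under multiplication by $\eta$.
\end{lemma}

\begin{proof}
The Laurent polynomial $g(x)g^\dagger(\eta x)-g(\eta x)g^\dagger(x)$ vanishes at all these points, and its exponents lie in an interval of length $2w(g)$. So it is zero. If $\alpha$ is a non-torsion root of $g$, then $g^\dagger(\alpha)\neq0$ by Lemma \ref{lem recip}.1. Hence $g(\eta\alpha)=0$.
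\end{proof}

In the next two statements $d=mp$ is odd and squarefree, $m>1$, and $p\geq7$ is prime. Put
\[
    \nu:=\varphi(m),\qquad \Theta(x):=\Phi_m(x^p)=\Phi_m(x)\Phi_d(x).
\]
The roots of $\Theta$ form $\nu$ cosets of the group of $p$th roots of unity, and each coset contains exactly one root of $\Phi_m$. Hence, for distinct $p$th roots of unity $\eta_1,\dots,\eta_r$ with $r\geq1$,
\begin{equation}
\label{eqn count}
    \#\{z:\Phi_d(\eta_1z)=\dots=\Phi_d(\eta_rz)=0\}=(p-r)\nu.
\end{equation}

\begin{lemma}
\label{lem nostable}
There is no non-torsion $\alpha$ such that $\Phi_d(\eta\alpha)=1$ for all $p$th roots of unity $\eta$.
\end{lemma}

\begin{proof}
The set $Z$ of such $\alpha$ is stable under Galois conjugation and under multiplication by $\zeta_p$. So $\prod_{\alpha\in Z}(x-\alpha)=g(x^p)$ for a monic $g\in\ZZ[x]$. Each $\alpha\in Z$ satisfies $\Phi_m(\alpha)=\Theta(\alpha)=\Phi_m(\zeta_p\alpha)$. The polynomial $\Phi_m(x)-\Phi_m(\zeta_px)$ is nonzero, because the linear coefficient of $\Phi_m$ is $-\mu(m)$. Hence $p\deg g\leq\nu$.

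Since $g(x^p)$ divides $\Phi_d(x)-1$, the number $g(\zeta_m)$ is a unit. As in \eqref{eqn dagger}, we have $g\equiv\ve x^j\bar g\bmod\Phi_m$ for some $\ve$ and $j$. Squaring permutes the roots of $\Phi_m$, as $m$ is odd. Therefore
\[
    g(x^2)\bar g(x)^2-\ve\,g(x)^2\bar g(x^2)
\]
vanishes at all $\nu$ of them. Its exponents lie in an interval of length $4\deg g<\nu$, so it is zero. By Lemma \ref{lem recip}.1, $g$ and $\bar g$ have no common root. Hence the square of every root of $g$ is again a root of $g$. These roots are non-torsion and finite in number, so there are none.
\end{proof}

\begin{prop}
\label{prop shift}
The polynomial $Q_{mp}(x)$ is irreducible.
\end{prop}

\begin{proof}
We know that $Q_d\neq1$. Suppose $1-\Phi_d=gh$ in $\ZZ[x]$, where both $g$ and $h$ have non-torsion roots. Choose $g^\dagger$ and $h^\dagger$ as in \eqref{eqn dagger}. We have
\[
    w(g)+w(h)=\varphi(d)-1=(p-1)\nu-1.
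\]

By Lemma \ref{lem nostable}, the conclusion of Lemma \ref{lem rotate} with $\eta=\zeta_p$ fails for both $g$ and $h$. By \eqref{eqn count} with $r=2$, both $2w(g)$ and $2w(h)$ are therefore at least $(p-2)\nu$. It follows that both are less than $p\nu$. If $\Phi_m$ divided $g-g^\dagger$, then so would $\Theta$, and Lemma \ref{lem rotate} would apply to the $p\nu$ roots of $\Theta$. The same holds for $h$. Thus $\Phi_m$ divides neither $g-g^\dagger$ nor $h-h^\dagger$, and
\begin{equation}
\label{eqn E}
    E:=\frac{(g-g^\dagger)(h-h^\dagger)}{\Phi_d}\qquad\text{is divisible by $\Phi_d$ but not by $\Phi_m$.}
\end{equation}

The four products
\[
    F_1:=gh,\qquad F_2:=g^\dagger h^\dagger,\qquad F_3:=gh^\dagger,\qquad F_4:=g^\dagger h
\]
have width $\varphi(d)-1$ and are congruent to $1$ modulo $\Phi_d$. Define the Laurent polynomials
\[
    A_0:=\Phi_m,\qquad A_j:=\frac{1-F_j}{\Phi_d}=\frac{A_0}{\Theta}-\frac{F_j}{\Phi_d}\quad(1\leq j\leq4).
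\]
Let $\cM$ be the module they generate over the principal ideal domain $R:=\QQ[x^p,x^{-p}]$. It is free of some rank $r\leq5$, and it contains $E=A_3+A_4-A_1-A_2$.

Choose a set $J\subseteq\{0,\dots,4\}$ of size $r$, with $0\in J$, such that the $A_j$ for $j\in J$ are linearly independent over $R$. Consider the $p\times r$ matrix $(A_j(\eta x))$ with rows indexed by the $p$th roots of unity $\eta$. It is the product of the invertible Vandermonde matrix $((\eta x)^i)$ and the matrix of coordinates of the $A_j$ in the $R$-basis $1,x,\dots,x^{p-1}$ of $\QQ[x^{\pm1}]$. So it has rank $r$, and there are distinct $p$th roots of unity $\eta_1,\dots,\eta_r$ with
\[
    \Delta(x):=\det\big(A_j(\eta_ix)\big)_{1\leq i\leq r,\ j\in J}\neq0.
\]

We first bound the width of the Laurent polynomial $\Delta$. Subtract $1/\Theta(x)$ times the column $j=0$ from each other column. Since $\Theta(\eta_ix)=\Theta(x)$, the entries in a column $j\neq0$ become $-(F_j/\Phi_d)(\eta_ix)$, which have width $-1$. Within any one column, all entries have the same degree and the same order at $0$. Expanding the determinant therefore gives
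\begin{equation}
\label{eqn width}
    w(\Delta)\leq w(A_0)-(r-1)\leq\nu.
\end{equation}

We now count its zeros. Choose an $R$-basis $B_1,\dots,B_r$ of $\cM$ such that $E=cB_1$ with $c\in R$. If $\Phi_d$ divided $c$, then $\Theta$ would divide $c$, because $c$ is invariant under $x\mapsto\zeta_px$. This is excluded by \eqref{eqn E}. Hence $\Phi_d$ divides $B_1$. By \eqref{eqn count}, the first column of the matrix $(B_k(\eta_ix))_{i,k}$ vanishes at $(p-r)\nu$ or more points of $\CC^\times$. Each $A_j$ is an $R$-linear combination of the $B_k$, so $\Delta$ is an $R$-multiple of the determinant of this matrix. Thus $\Delta$ has at least $(p-r)\nu\geq2\nu$ zeros in $\CC^\times$, contradicting \eqref{eqn width}.
\end{proof}

Together with Lemma \ref{lem recip}.2, the next theorem proves Theorem \ref{thm main}.1.

\begin{thm}
\label{thm shift}
If $d$ has at least two odd prime factors, then $Q_d(x)$ is irreducible.
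\end{thm}

\begin{proof}
First let $d$ be squarefree. Since $\Phi_{2k}(x)=\Phi_k(-x)$ for odd $k>1$, we may assume that $d$ is odd. If $d=15$, the result follows from \eqref{eqn 15}. Otherwise $d$ has a prime factor $p\geq7$, and Proposition \ref{prop shift} applies.

Now suppose $p^2\mid d$ for a prime $p$, so that $Q_d(x)=Q_{d/p}(x^p)$. By induction, $Q_{d/p}$ is irreducible. Suppose $Q_d$ is reducible, and let $g$ be a monic irreducible factor of least degree. Then $2w(g)\leq\deg Q_d<\varphi(d)$. Multiplication by $\zeta_p$ permutes the $\varphi(d)$ primitive $d$th roots of unity, so by Lemma \ref{lem rotate} it permutes the roots of $g$. Hence $g(x)=g_1(x^p)$ for a nonconstant factor $g_1\in\ZZ[x]$ of $Q_{d/p}$. Then $g_1=Q_{d/p}$ and $g=Q_d$, a contradiction.
\end{proof}

\end{document}
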